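\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\setlist{nosep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pb}[thm]{Problem}
\newtheorem{claim}{Claim}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf The exact Tur\'an number of enlarged even cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C_{2t}^{(r)}$ be the $r$-uniform hypergraph obtained from the cycle $C_{2t}$ by enlarging every second vertex to a set of size $r-1$. Brada\v{c}, Gishboliner, Janzer and Sudakov showed that its Tur\'an number is $\Theta_r(tn^{r-1})$. We determine this number exactly, together with all extremal hypergraphs, for all $r\ge3$, $t\ge3$ and sufficiently large $n$. In particular, $\ex_3(n,C_{2t}^{(3)})=\binom n3-\binom{n-t+1}{3}+1$. We also find the asymptotics of the corresponding Tur\'an number for the subdivision of every connected bipartite graph that contains a cycle.
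\end{abstract}

\noindent\textbf{MSC(2020): }05C35; 05C65; 05D05

\section{\normalsize Introduction}

For an $r$-uniform hypergraph (an \textit{$r$-graph}) $\mathcal F$, the \textit{Tur\'an number} $\ex_r(n,\mathcal F)$ is the largest number of edges in an $n$-vertex $r$-graph with no copy of $\mathcal F$. Cycles are among the most studied forbidden configurations. For graphs, Bondy and Simonovits~\cite{BS} proved that $\ex_2(n,C_{2t})=O(n^{1+1/t})$. For hypergraphs there are several notions of a cycle. The Tur\'an numbers of linear cycles were found for large $n$ by F\"uredi and Jiang~\cite{FJ} and by Kostochka, Mubayi and Verstra\"ete~\cite{KMV}. Cycles in which every vertex lies in two edges are less well understood.

The shortest of these cycles goes back to Erd\H{o}s~\cite{E77}. He asked how many edges an $r$-graph can have if it contains no four distinct edges with $A\cup B=C\cup D$ and $A\cap B=C\cap D=\emptyset$. F\"uredi~\cite{Fu} proved that the answer has order $n^{r-1}$ for $r\ge3$, and his constant was improved by Mubayi and Verstra\"ete~\cite{MV} and by Pikhurko and Verstra\"ete~\cite{PV}. The Erd\H{o}s--F\"uredi conjecture on this problem was recently proved by Huang, Ma and Yang~\cite{HMY} for $r\ge4$ and large $n$, and by Zhang~\cite{Zh} for $r=3$.

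Following~\cite{MV}, one can obtain a hypergraph from any bipartite graph by enlarging the vertices on one side to disjoint sets of size $r-1$. For $C_{2t}$ this gives the \textit{enlarged cycle} $C_{2t}^{(r)}$. It consists of vertices $x_1,\dots,x_t$ and $(r-1)$-sets $e_1,\dots,e_t$, all pairwise disjoint, and its edges are $e_i\cup\{x_i\}$ and $e_i\cup\{x_{i+1}\}$ for $i\in[t]$, with indices modulo $t$. Thus $C_4^{(3)}$ is the configuration in the problem of Erd\H{o}s for $r=3$. In unpublished work reported in~\cite{BGJS,EJM}, Jiang and Liu showed that $\ex_r(n,C_{2t}^{(r)})$ lies between $\Omega_r(tn^{r-1})$ and $O_r(t^5n^{r-1})$. Ergemlidze, Jiang and Methuku~\cite{EJM} asked for the dependence on $t$. Brada\v{c}, Gishboliner, Janzer and Sudakov determined it up to a factor depending on $r$.

\begin{thm}[\cite{BGJS}]
For $t\ge2$ and $r\ge3$, $\ex_r(n,C_{2t}^{(r)})=\Theta_r(tn^{r-1})$.
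\end{thm}

For the path obtained by deleting one edge of $C_{2t}^{(r)}$, F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite{FJKMV} proved that the Tur\'an number is $(t-1+o(1))\binom n{r-1}$. For the cycle itself, to our knowledge, the leading coefficient was not known for any $t\ge3$. Our main result gives the exact value.

Let $P(m,k)$ be the largest size of a \textit{$k$-packing} on $m$ points, that is, a family of $k$-sets no two of which share exactly $k-1$ points. Then $P(m,1)=1$ and $P(m,2)=\lfloor m/2\rfloor$. In general $P(m,k)=(1+o(1))\frac1k\binom m{k-1}$, by a theorem of R\"odl~\cite{Ro}.

\begin{thm}\label{thm:main}
For all integers $r\ge3$ and $t\ge3$ and all sufficiently large $n$,
\[
\ex_r(n,C_{2t}^{(r)})=\binom nr-\binom{n-t+1}{r}+P(n-t-1,r-2).
\]
The extremal $r$-graphs are exactly the following. Choose disjoint vertex sets $S,Z$ with $|S|=t-1$ and $|Z|=2$, and a largest $(r-2)$-packing $\mathcal P$ on the other vertices. Take all $r$-sets meeting $S$, together with the sets $Z\cup Y$ for $Y\in\mathcal P$.
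\end{thm}

The assumption $t\ge3$ is needed, since F\"uredi~\cite{Fu} constructed $C_4^{(3)}$-free $3$-graphs with $\binom n2$ edges for infinitely many $n$.

The asymptotic part of the proof applies more widely. For a graph $F$, let $F^{[r]}$ be the $r$-graph obtained by choosing for each edge $uv$ of $F$ a set $e_{uv}$ of $r-1$ new vertices, disjoint for different edges, and taking the edges $e_{uv}\cup\{u\}$ and $e_{uv}\cup\{v\}$. This is the enlargement of the subdivision of $F$, and $C_t^{[r]}=C_{2t}^{(r)}$. The bound $\ex_r(n,F^{[r]})=O(n^{r-1})$ follows from~\cite{BGJS}. Let $R(F)$ be the two-colour Ramsey number of $F$.

\begin{thm}\label{thm:asym}
Let $r\ge3$, and let $F$ be a connected graph on $t$ vertices that contains a cycle. If $F$ is bipartite, or $F$ is an odd cycle, or $r\ge R(F)$, then
\[
\ex_r(n,F^{[r]})=(t-1+o(1))\binom n{r-1}.
\]
\end{thm}

Our approach comes from the work of Li and Wang~\cite{LW} on directed triangles in oriented graphs. They separate heavy arcs from light ones and apply the removal lemma to an auxiliary graph of pairs with a common neighbour. This shows that a bounded vertex set meets almost all of the triangles, which they then count by neighbourhood types in that set. In our problem no bounded set need meet almost all edges: a Steiner triple system is $C_{2t}^{(3)}$-free and has quadratic size. Instead, we use a weighted form of their removal argument to show that the edges missing a bounded set have bounded codegrees, apart from a negligible number. Ramsey's theorem then makes those codegrees small enough to give the sharp constant. The use of largest codegrees and reciprocal weights is close in spirit to~\cite{BGJS}, and the passage from an asymptotic to an exact result follows the stability method as used in~\cite{FJKMV,KMV}.

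\medskip
\noindent{\bf Organization.}
Notation and known results are given in Section~\ref{s2}. We prove Theorem~\ref{thm:asym} in Section~\ref{s3} and Theorem~\ref{thm:main} in Section~\ref{s4}. In Section~\ref{s5} we show that Theorem~\ref{thm:asym} does not extend to all graphs and pose a problem.

\section{\normalsize Some notation and preliminaries}\label{s2}

We identify an $r$-graph $H$ with its edge set, and write $\Delta(H)$ for its maximum vertex degree. For a vertex set $X$, the edges contained in $X$ form $H[X]$, and the edges disjoint from $X$ form $H-X$. We abbreviate $e\cup\{x\}$ to $e+x$ and $e\setminus\{x\}$ to $e-x$. For an $(r-1)$-set $e$, put $N_H(e)=\{x:e+x\in H\}$ and $d_H(e)=|N_H(e)|$. The number $d_H(e)$ is the \textit{codegree} of $e$, and $\sum_e d_H(e)=r|H|$. For distinct vertices $x,y$, let
\[
L_H(x,y)=\{e:x,y\in N_H(e)\}.
\]

In a copy of $F^{[r]}$, the vertices of $F$ are the \textit{branch vertices}, and $e_{uv}$ is the \textit{label} of $uv$. We describe a copy of $C_{2t}^{(r)}$ by listing $x_1,e_1,x_2,e_2,\dots,x_t,e_t$.

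We need the graph removal lemma and three classical results.

\begin{lem}[see \cite{Fox}]\label{lem:removal}
For every graph $J$ with $j$ vertices and every $\beta>0$, there is $\xi>0$ such that any $n$-vertex graph with at most $\xi n^j$ copies of $J$ has a set of at most $\beta n^2$ edges meeting all these copies.
\end{lem}

\begin{lem}[\cite{KST}]\label{lem:KST}
If $J$ is a bipartite graph, then $\ex_2(n,J)=o(n^2)$.
\end{lem}

\begin{lem}[\cite{E64}]\label{lem:box}
Fix $r,t$ and $\beta>0$. If $|V|=n$ is sufficiently large, then every subset of $V^r$ of size at least $\beta n^r$ contains a product $Z_1\times\dots\times Z_r$ with $|Z_1|=\dots=|Z_r|=t$.
\end{lem}

\begin{lem}[\cite{FS,Rosta}]\label{lem:ramsey}
We have $R(C_3)=6$ and $R(C_t)=2t-1$ for odd $t\ge5$.
\end{lem}

We also use the following consequence of double counting.

\begin{lem}\label{lem:pairs}
Let $m\ge k\ge2$, and mark some pairs of an $m$-set so that every $k$-subset contains a marked pair. Then at least $\binom m2/\binom k2\ge m^2/k^2$ pairs are marked.
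\end{lem}

\section{\normalsize Proof of Theorem~\ref{thm:asym}}\label{s3}

Throughout this section, $r$, $F$ and $t$ are as in Theorem~\ref{thm:asym}. Put $R=R(F)$, $q=|V(F^{[r]})|$ and $c=qr$. Let $H$ be an $r$-graph on a set $V$ of $n$ vertices.

A pair $xy$ is \textit{heavy} if $L_H(x,y)$ contains $q$ pairwise disjoint sets, and \textit{light} otherwise. These words always refer to $H$. They have two basic properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} If $xy$ is light, then some set of at most $c$ vertices meets every member of $L_H(x,y)$. Indeed, take the union of a maximal family of disjoint members.
\item\label{P2} Suppose that all branch vertices and some labels of a copy of $F^{[r]}$ have been chosen, and that the edges of $F$ still without a label correspond to heavy pairs. Then the copy can be completed greedily, since fewer than $q$ vertices are in use at each step. In particular, if $H$ is $F^{[r]}$-free, then the graph of heavy pairs is $F$-free.
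\end{enumerate}

Next let $G\subseteq H$ and $\Lambda\ge1$. For an $(r-1)$-set $e$, define
\[
D(e)=\{x\in N_G(e):d_G(f)\le\Lambda d_G(e)\text{ for every $(r-1)$-set }f\subseteq e+x\}.
\]
Give each pair $xy$ the \textit{weight}
\[
w(x,y)=\sum_{e\,:\,x,y\in D(e)}\frac1{d_G(e)},
\]
and write $w(Q)$ for the total weight of a set $Q$ of pairs. Finally, assign each edge of $G$ to one of its $(r-1)$-subsets of largest codegree in $G$. Let $B(e)$ be the set of vertices $x$ such that $e+x$ is assigned to $e$. Then $B(e)\subseteq D(e)$ and $\sum_e|B(e)|=|G|$.

We begin with three lemmas about these weights.

\begin{lem}\label{lem:weight}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every light pair $xy$ has $w(x,y)\le c\Lambda n^{r-3}$.
\item If $\Delta(G)\le\delta n^{r-1}$, where $\delta>0$, then for any vertices $x,z$ there are at most $(r+\Lambda)\sqrt\delta\,n^{r-2}$ sets $e$ with $z\in e$ and $x\in D(e)$.
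\end{enumerate}
\end{lem}

\begin{proof}
Fix $x$ and $z$. Every $e$ with $z\in e$ and $x\in D(e)$ can be written as $e=g+z+u$ with $|g|=r-3$. With $f=g+z+x$, we then have
\begin{equation}\label{eq:swap}
u\in N_G(f)\qquad\text{and}\qquad d_G(f)\le\Lambda d_G(e).
\end{equation}
So for fixed $g$ there are at most $d_G(f)$ such sets $e$, and each has $1/d_G(e)\le\Lambda/d_G(f)$. Hence the sum of $1/d_G(e)$ over all $e$ with $z\in e$ and $x\in D(e)$ is at most $\Lambda n^{r-3}$. Summing over the at most $c$ vertices $z$ given by~\ref{P1} proves (i).

For (ii), note that $\sum_{e\ni z}d_G(e)\le r\delta n^{r-1}$. Thus at most $r\sqrt\delta\,n^{r-2}$ sets $e\ni z$ have $d_G(e)\ge\sqrt\delta\,n$. If $d_G(e)<\sqrt\delta\,n$, then \eqref{eq:swap} leaves at most $\Lambda\sqrt\delta\,n$ choices of $u$ for each $g$. This gives at most $\Lambda\sqrt\delta\,n^{r-2}$ further sets.
\end{proof}

The next bound follows from~\cite{BGJS} up to the value of the constant. We include the short proof.

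\begin{lem}\label{lem:crude}
If $H$ is $F^{[r]}$-free, then $|H|\le c_1n^{r-1}$, where $c_1=2t+2rt^2c$.
\end{lem}

\begin{proof}
Take $G=H$ and $\Lambda=1$. The sets $e$ with $|B(e)|<d_H(e)/(2r)$ are assigned at most $|H|/2$ edges in total. Those with $|B(e)|<t$ are assigned at most $tn^{r-1}$ edges. Let $\mathcal E$ be the family of the remaining sets.

By~\ref{P2}, any $t$ vertices include a light pair. So, by Lemma~\ref{lem:pairs}, $B(e)$ contains at least $|B(e)|^2/t^2$ light pairs for each $e\in\mathcal E$. Lemma~\ref{lem:weight}(i) now gives
\[
\sum_{e\in\mathcal E}|B(e)|\le2r\sum_{e\in\mathcal E}\frac{|B(e)|^2}{d_H(e)}
\le2rt^2\sum_{xy\text{ light}}w(x,y)\le rt^2c\,n^{r-1}.
\]
Therefore $|H|\le|H|/2+(t+rt^2c)n^{r-1}$.
\end{proof}

The following lemma is our weighted version of the removal argument in~\cite[Lemma~3.2]{LW}.

\begin{lem}\label{lem:key}
Let $J$ be a connected graph with at least one edge, and let $\eta>0$ and $\Lambda\ge1$. There is $\delta>0$ such that the following holds for all sufficiently large $n$. Let $G\subseteq H$ satisfy $\Delta(G)\le\delta n^{r-1}$, and let $W\subseteq V$. Suppose that $G$ has no copy of $J^{[r]}$ whose branch vertices all lie in $W$. Let $\Gamma$ be the graph of light pairs inside $W$. Then there is $Q\subseteq E(\Gamma)$ such that $w(Q)\le\eta n^{r-1}$ and $\Gamma-Q$ is $J$-free. If $J$ is bipartite, we may take $Q=E(\Gamma)$.
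\end{lem}

\begin{proof}
Let $J$ have $j$ vertices and $m$ edges. Let $\xi$ be given by Lemma~\ref{lem:removal} for $\beta=\eta/(2c\Lambda)$. Choose $\delta$ so small that $\kappa=2(r+\Lambda)\sqrt\delta/\eta$ satisfies $m^2r\kappa\le\xi/2$.

Delete from $\Gamma$ all edges of weight less than $\eta n^{r-3}/2$, and call the resulting graph $\Gamma'$. The deleted weight is at most $\eta n^{r-1}/4$. Independently for each edge $xy$ of $\Gamma'$, choose a random label $e_{xy}$ from the sets $e$ with $x,y\in D(e)$, taking $e$ with probability $1/(d_G(e)w(x,y))$. For any vertices $x,z$, Lemma~\ref{lem:weight}(ii) gives
\begin{equation}\label{eq:spread}
\sum_{y\in N_{\Gamma'}(x)}\mathbb P(z\in e_{xy})
\le\frac2{\eta n^{r-3}}\sum_{e\,:\,z\in e,\ x\in D(e)}\frac{|D(e)|}{d_G(e)}\le\kappa n.
\end{equation}

Consider an embedding $\varphi$ of $J$ into $\Gamma'$. Together with its labels it cannot form a copy of $J^{[r]}$. Hence, for every outcome of the labels, at least one of the following occurs.
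\begin{enumerate}[label=(\alph*)]
\item Some $\varphi(u)$ lies in the label of an edge of $J$ not incident with $u$.
\item The labels of two distinct edges of $J$ intersect.
\end{enumerate}
In case (a), the other images leave at most $r-1$ choices for $\varphi(u)$. So (a) occurs for at most $jmrn^{j-1}$ embeddings.

For (b), fix distinct edges $vv'$ and $uu'$ of $J$, named so that $u\notin\{v,v'\}$. Fix the images of all vertices other than $u$, and condition on the label of $\varphi(v)\varphi(v')$. For each possible image $y$ of $u$, the label of $\varphi(u')y$ is independent of that label. By \eqref{eq:spread}, the expected number of $y$ for which the two labels intersect is at most $(r-1)\kappa n$. Thus the expected number of embeddings satisfying (b) is at most $m^2r\kappa n^j$.

It follows that $\Gamma'$ has at most $\xi n^j$ copies of $J$ when $n$ is large. By Lemma~\ref{lem:removal}, deleting at most $\eta n^2/(2c\Lambda)$ further edges makes it $J$-free. By Lemma~\ref{lem:weight}(i), these edges have total weight at most $\eta n^{r-1}/2$. This proves the first assertion. If $J$ is bipartite, then only $o(n^2)$ edges remain by Lemma~\ref{lem:KST}. Their weight is $o(n^{r-1})$, so they can be deleted as well.
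\end{proof}

We prove the upper bound of Theorem~\ref{thm:asym} in a stronger form, which is needed in Section~\ref{s4}. Given $S\subseteq V$, call an $(r-1)$-set $e$ \textit{$S$-full} if $e\cap S=\emptyset$ and $|N_H(e)\cap S|=t-1$.

\begin{prop}\label{prop:struct}
For every $0<\eps<1$ there is $K$ such that the following holds for all sufficiently large $n$. If $H$ is $F^{[r]}$-free, then there is $S\subseteq V$ with $|S|\le K$ and
\[
|H|\le(t-1)\binom n{r-1}-\frac{\nu}{r}+5\eps n^{r-1},
\]
where $\nu$ is the number of $(r-1)$-subsets of $V$ that are not $S$-full.
\end{prop}

\begin{proof}
Put $\gamma=\eps/(rc_1)$ and $\Lambda=\lceil R/\gamma\rceil$. For each integer $k\ge0$, let
\[
\eta_k=\min\left\{\frac{\eps\gamma}{R^2},\ \frac{\eps}{\Lambda(\Lambda+k)}\right\}.
\]
Choose $\delta_k>0$ for which Lemma~\ref{lem:key} holds with $\Lambda$ and $\eta=\eta_k/(k+1)$, both when $J=F$ and when $J$ is the path on $t-1$ vertices. Define $K_0=0$ and $K_{i+1}=K_i+\lceil rc_1/\delta_{K_i}\rceil$. Put $M=\lceil rc_1/\eps\rceil$ and $K=K_M$. The implied constants below depend only on $F$, $r$ and $\eps$.

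List the vertices in non-increasing order of degree, and let $S_i$ consist of the first $K_i$ of them. By Lemma~\ref{lem:crude}, the degrees sum to at most $rc_1n^{r-1}$. So for some $i<M$, at most $\eps n^{r-1}$ edges meet $S_{i+1}\setminus S_i$. Put $S=S_i$, $k=K_i$ and $G=H-S_{i+1}$. Then
\begin{equation}\label{eq:G}
|H-S|\le|G|+\eps n^{r-1}\qquad\text{and}\qquad\Delta(G)\le\frac{rc_1n^{r-1}}{K_{i+1}}\le\delta_kn^{r-1}.
\end{equation}
From now on, $D(e)$, $B(e)$ and $w$ are defined from this $G$ and $\Lambda$.

We first discard a set of light pairs of small weight.

\begin{claim}\label{cl:Q}
There is a set $Q$ of light pairs in $V\setminus S$ with $w(Q)\le\eta_kn^{r-1}$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $R$-subset of $V\setminus S$ contains a pair of $Q$;
\item if $F$ is bipartite, then $Q$ contains every light pair in $V\setminus S$;
\item if $F$ is an odd cycle, then $Q$ contains every light pair $xy$ in $V\setminus S$ such that $xs$ and $ys$ are both heavy for some $s\in S$.
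\end{enumerate}
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:Q}]
Apply Lemma~\ref{lem:key} with $J=F$ and $W=V\setminus S$. This gives a set $Q_0$ satisfying (ii). The light pairs in $V\setminus S$ outside $Q_0$ form an $F$-free graph, and so do the heavy pairs. Hence $Q_0$ also satisfies (i), by the definition of $R$. If $F$ is not an odd cycle, take $Q=Q_0$.

Suppose that $F$ is an odd cycle, and let $J$ be the path on $t-1$ vertices. For $s\in S$, let $W_s$ be the set of $x\in V\setminus S$ such that $xs$ is heavy. A copy of $J^{[r]}$ in $G$ with branch vertices in $W_s$ would avoid $s$. By~\ref{P2}, it would extend to a copy of $F^{[r]}$ with $s$ as the last branch vertex. So no such copy exists. Since $J$ is bipartite, Lemma~\ref{lem:key} shows that the light pairs inside $W_s$ have total weight at most $\eta_kn^{r-1}/(k+1)$. Adding these pairs to $Q_0$ for all $s\in S$ gives $Q$.
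\end{proof}

Let $G_1$ consist of the edges of $G$ that contain a set $e$ with $d_G(e)>\Lambda$, and let $G_0=G\setminus G_1$.

\begin{claim}\label{cl:G1}
$|G_1|\le2\eps n^{r-1}$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:G1}]
Every edge of $G_1$ is assigned to a set $e$ with $d_G(e)>\Lambda$. The sets with $|B(e)|<\gamma d_G(e)$ are assigned at most $\gamma r|G|\le\eps n^{r-1}$ edges in total. Let $\mathcal E$ be the family of sets with $d_G(e)>\Lambda$ and $|B(e)|\ge\gamma d_G(e)$. For $e\in\mathcal E$ we have $|B(e)|\ge R$. By Claim~\ref{cl:Q}(i) and Lemma~\ref{lem:pairs}, $B(e)$ contains at least $|B(e)|^2/R^2$ pairs of $Q$. Consequently,
\[
\sum_{e\in\mathcal E}|B(e)|\le\frac1\gamma\sum_{e\in\mathcal E}\frac{|B(e)|^2}{d_G(e)}\le\frac{R^2}{\gamma}\,w(Q)\le\eps n^{r-1}.\qedhere
\]
\end{proof}

For an $(r-1)$-set $e\subseteq V\setminus S$, put
\[
N_S(e)=N_H(e)\cap S,\quad N_0(e)=N_{G_0}(e),\quad \sigma(e)=|N_S(e)|,\quad d_0(e)=|N_0(e)|.
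\]
Note that $\sigma(e)\le k$, $d_0(e)\le\Lambda$ and $N_0(e)\subseteq D(e)$. Call $e$ \textit{irregular} if $N_S(e)\cup N_0(e)$ contains a pair of $Q$ or a light pair meeting $S$. Otherwise call $e$ \textit{regular}.

\begin{claim}\label{cl:irr}
There are at most $\Lambda w(Q)+O(n^{r-2})$ irregular sets.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:irr}]
If $N_0(e)$ contains a pair of $Q$, then $d_G(e)\le\Lambda$, so $e$ contributes at least $1/\Lambda$ to $w(Q)$. There are at most $\Lambda w(Q)$ such sets.

By~\ref{P1}, a light pair inside $S$ lies in $N_S(e)$ for at most $cn^{r-2}$ sets $e$.

Finally, fix a light pair $sx$ with $s\in S$ and $x\notin S$, and suppose that $s\in N_S(e)$ and $x\in N_0(e)$. Then $e=g+z+u$, where $z$ is one of the at most $c$ vertices given by~\ref{P1} and $|g|=r-3$. Since $e+x\in G_0$, the set $g+z+x$ has codegree at most $\Lambda$ in $G$. This leaves at most $\Lambda$ choices for $u$. So the pair $sx$ accounts for at most $c\Lambda n^{r-3}$ sets, and there are at most $kn$ such pairs.
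\end{proof}

\begin{claim}\label{cl:reg}
If $e$ is regular, then either $\sigma(e)=t-1$ and $d_0(e)=0$, or
\[
\sigma(e)+\frac{d_0(e)}r\le t-1-\frac1r.
\]
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:reg}]
If all pairs in $N_S(e)\cup N_0(e)$ are heavy, then $\sigma(e)+d_0(e)\le t-1$ by~\ref{P2}, and the claim follows.

Otherwise $N_0(e)$ contains a light pair $xy$, and $xy\notin Q$. By Claim~\ref{cl:Q}(ii), $F$ is not bipartite. By Claim~\ref{cl:Q}(i), $d_0(e)\le R-1$. If $F$ is an odd cycle, then Claim~\ref{cl:Q}(iii) forces $\sigma(e)=0$. Moreover, Lemma~\ref{lem:ramsey} gives
\[
d_0(e)\le2t-1\le r(t-1)-1,
\]
because $r,t\ge3$. In the remaining case $r\ge R$, so $d_0(e)\le r-1$. All pairs in $N_S(e)+x$ are heavy, so $\sigma(e)\le t-2$. The required inequality holds in both cases.
\end{proof}

Only $O(n^{r-2})$ edges have two or more vertices in $S$. The number with exactly one is $\sum_e\sigma(e)$, and $|G_0|=\sum_ed_0(e)/r$, where both sums run over the $(r-1)$-subsets of $V\setminus S$. By \eqref{eq:G} and Claim~\ref{cl:G1},
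\[
|H|\le\sum_e\left(\sigma(e)+\frac{d_0(e)}r\right)+3\eps n^{r-1}+O(n^{r-2}).
\]
By Claim~\ref{cl:irr}, the irregular sets contribute at most
\[
(k+\Lambda)\Lambda w(Q)+O(n^{r-2})\le\eps n^{r-1}+O(n^{r-2})
\]
to the sum. By Claim~\ref{cl:reg}, the regular sets contribute at most $(t-1)\binom n{r-1}-\nu/r$. The proposition follows for large $n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:asym}]
The graph $F$ has a connected spanning subgraph with exactly one cycle. The edges of this subgraph can be matched with its vertices so that each vertex receives an incident edge. Hence $F^{[r]}$ has $t$ pairwise disjoint edges. The $r$-sets meeting a fixed set of $t-1$ vertices therefore form an $F^{[r]}$-free $r$-graph, which has $(t-1+o(1))\binom n{r-1}$ edges. The upper bound follows from Proposition~\ref{prop:struct}, as $\eps$ is arbitrary.
\end{proof}

\section{\normalsize Proof of Theorem~\ref{thm:main}}\label{s4}

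Fix $r,t\ge3$. The results of Section~\ref{s3} apply with $F=C_t$. We need two further lemmas, the first of which is a stability statement.

\begin{lem}\label{lem:stab}
For every $0<\alpha<1$, the following holds for all sufficiently large $n$. Let $H$ be a $C_{2t}^{(r)}$-free $r$-graph on an $n$-set $V$ with $|H|\ge\binom nr-\binom{n-t+1}r$. Then there is a $(t-1)$-set $S$ such that $S\subseteq N_H(e)$ for all but at most $\alpha n^{r-1}$ of the $(r-1)$-subsets $e$ of $V\setminus S$.
\end{lem}

\begin{proof}
Apply Proposition~\ref{prop:struct} with $\eps=\alpha/(7r^2)$, and let $S'$ be the set it provides. For large $n$ we have $|H|\ge(t-1)\binom n{r-1}-\eps n^{r-1}$. So at most $6r\eps n^{r-1}$ sets of size $r-1$ are not $S'$-full. Define the \textit{type} of an $S'$-full set $e$ to be $N_H(e)\cap S'$. There are at most $2^K$ types, each of size $t-1$.

Fix distinct types $A,A'$. Let $\Omega$ be the set of tuples $(z_1,\dots,z_{r-2},y,y')$ such that $\{z_1,\dots,z_{r-2},y\}$ has type $A$ and $\{z_1,\dots,z_{r-2},y'\}$ has type $A'$. The entries of such a tuple are distinct and lie outside $S'$.

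Suppose that $\Omega$ contains a product $Z_1\times\dots\times Z_{r-2}\times Y\times Y'$ of $t$-sets. These sets are then pairwise disjoint. Write $Z_1=\{x_1,\dots,x_t\}$ and $A=\{s_1,\dots,s_{t-1}\}$, and take $s_t\in A'\setminus A$. Form disjoint sets $e_1,\dots,e_t$, where $e_i$ consists of $s_i$, one vertex from each of $Z_2,\dots,Z_{r-2}$, and one vertex from $Y$ if $i<t$ or from $Y'$ if $i=t$. Then $e_i+x_j\in H$ for all $i,j$, so $H$ contains $C_{2t}^{(r)}$, a contradiction. By Lemma~\ref{lem:box}, $|\Omega|=o(n^r)$.

Choose $u_1,\dots,u_{r-1},v_1,\dots,v_{r-1}$ independently and uniformly from $V$. For $0\le i\le r-1$, let
\[
f_i=\{v_1,\dots,v_i,u_{i+1},\dots,u_{r-1}\}.
\]
Each $f_i$ is an $S'$-full $(r-1)$-set with probability at least $1-6r!\,\eps-o(1)$. By the preceding paragraph, the probability that $f_{i-1}$ and $f_i$ have two different types is $o(1)$. Hence $f_0$ and $f_{r-1}$ have the same type with probability at least $1-7r\cdot r!\,\eps$.

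Let $p_A$ be the probability that $f_0$ has type $A$. Since $f_0$ and $f_{r-1}$ are independent,
\[
\max_Ap_A\ge\sum_Ap_A^2\ge1-7r\cdot r!\,\eps.
\]
Let $S$ be a type attaining the maximum. At most $7r^2\eps n^{r-1}=\alpha n^{r-1}$ sets of size $r-1$ fail to have type $S$.
\end{proof}

Call an $r$-graph \textit{admissible} if no two of its edges share exactly $0$, $1$ or $r-1$ vertices. The next lemma is an instance of the theory of Deza, Erd\H{o}s and Frankl~\cite{DEF}, and we give a direct proof.

\begin{lem}\label{lem:adm}
For sufficiently large $m$, the largest admissible $r$-graphs on $m$ vertices have $P(m-2,r-2)$ edges. They are exactly the $r$-graphs $\{Z\cup Y:Y\in\mathcal P\}$, where $|Z|=2$ and $\mathcal P$ is a largest $(r-2)$-packing on the other vertices.
\end{lem}

\begin{proof}
An admissible $3$-graph has at most one edge, so assume $r\ge4$. An $r$-graph whose edges all contain a pair $Z$ is admissible if and only if removing $Z$ leaves an $(r-2)$-packing. The $(r-2)$-subsets of $\mathbb Z_{m-2}$ with a given sum form a packing~\cite{GS}, so $P(m-2,r-2)=\Omega(m^{r-3})$.

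Now let $\mathcal A$ be admissible, with no pair common to all its edges, and fix $T_0\in\mathcal A$. Every edge contains a pair $Z\subseteq T_0$. For each such pair, fix an edge $T_Z$ not containing $Z$. An edge containing $Z$ shares at least two vertices with $T_Z$, so it contains a vertex of $T_Z\setminus Z$. Thus every edge contains one of at most $r^3$ fixed triples. Each $(r-1)$-set lies in at most one edge, so each triple lies in at most $m^{r-4}$ edges. Therefore $|\mathcal A|\le r^3m^{r-4}<P(m-2,r-2)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
For the lower bound, note that every vertex of $C_{2t}^{(r)}$ lies in exactly two of its $2t$ edges. So any copy has at least two edges avoiding a given $(t-1)$-set $S$. These two edges share $0$, $1$ or $r-1$ vertices. Hence every $r$-graph $H$ with $H-S$ admissible is $C_{2t}^{(r)}$-free. This includes the $r$-graphs described in the theorem.

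For the upper bound, let $\alpha>0$ be sufficiently small in terms of $r$ and $t$, and let $n$ be large. The implied constants below depend only on $r$ and $t$. Let $H$ be a $C_{2t}^{(r)}$-free $r$-graph on an $n$-set $V$ with the largest possible number of edges. Take $S$ from Lemma~\ref{lem:stab}, and let $\Psi$ be the family of all $r$-subsets of $V$ meeting $S$. By the lower bound,
\begin{equation}\label{eq:lower}
|H|\ge|\Psi|+P(n-t-1,r-2).
\end{equation}

Call an $(r-1)$-set $e\subseteq V\setminus S$ \textit{complete} if $S\subseteq N_H(e)$, and \textit{incomplete} otherwise. Call an $r$-set \textit{missing} if it has exactly one vertex in $S$ and is not in $H$. There are at most $\alpha n^{r-1}$ incomplete sets and at most $t\alpha n^{r-1}$ missing sets. In particular, any set of $O(1)$ vertices is avoided by some complete set.

Put $b=\binom n{r-2}$. A vertex of $V\setminus S$ is \textit{bad} if it lies in at least $2b/3$ missing sets, and \textit{good} otherwise. Let $X$ and $U$ be the sets of bad and good vertices. Double counting gives $|X|=O(\alpha n)$.

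\begin{claim}\label{cl:linear}
For every $(r-1)$-set $e\subseteq V\setminus S$, at most one vertex of $N_H(e)$ is good.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:linear}]
Suppose that $x,x'\in N_H(e)$ are distinct good vertices. Call an $(r-2)$-set $g\subseteq V\setminus S$ \textit{rich} if it lies in at most $n/4$ incomplete sets. At most $4r\alpha n^{r-2}$ such sets $g$ are not rich.

Write $S=\{s_1,\dots,s_{t-1}\}$. Since $x$ is good, at least $\binom{n-t}{r-2}-2b/3\ge b/4$ sets $g\subseteq V\setminus S$ satisfy $g+s_1+x\in H$. The same holds for $x'$ and $s_{t-1}$. A set of $O(1)$ vertices meets only $O(n^{r-3})$ sets $g$. As $t-1\ge2$, we can therefore choose pairwise disjoint rich sets $g_1,\dots,g_{t-1}$, avoiding $e+x+x'$, such that
\[
g_1+s_1+x\in H\qquad\text{and}\qquad g_{t-1}+s_{t-1}+x'\in H.
\]
For each $i\le t-2$, there are at least $n/2-O(1)$ vertices $y$ such that $g_i+y$ and $g_{i+1}+y$ are both complete. Choose such vertices $y_1,\dots,y_{t-2}$, distinct from each other and from all vertices already used. Then
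\[
x,\ g_1+s_1,\ y_1,\ g_2+s_2,\ \dots,\ y_{t-2},\ g_{t-1}+s_{t-1},\ x',\ e
\]
is a copy of $C_{2t}^{(r)}$, a contradiction.
\end{proof}

We next compare $H$ and $\Psi$ at the bad vertices.

\begin{claim}\label{cl:bad}
If $X\ne\emptyset$, then fewer edges of $H$ than of $\Psi$ meet $X$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:bad}]
Each $x\in X$ lies in at most $(t-1-\frac23)b+O(n^{r-3})$ edges of $H$ that meet $S$. We split the edges of $H-S$ meeting $X$ into three classes.

First consider the edges whose only bad vertex is a given $x$. By Claim~\ref{cl:linear}, no two of them share $x$ and $r-2$ good vertices. So there are at most $b/(r-1)\le b/2$ of them.

Next consider an edge $T$ with at least two bad vertices and a good vertex $y$. By Claim~\ref{cl:linear}, $T-y$ determines $T$. So there are at most $|X|^2n^{r-3}$ such edges.

Finally, Lemma~\ref{lem:crude} gives $|H[X]|\le c_1|X|^{r-1}\le c_1|X|^2n^{r-3}$.

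Since $|X|=O(\alpha n)$, the number of edges of $H$ meeting $X$ is at most
\[
|X|\left(\left(t-1-\tfrac16\right)b+O(\alpha n^{r-2})+O(n^{r-3})\right).
\]
The number of edges of $\Psi$ meeting $X$ is at least
\[
(t-1)|X|\binom{|U|}{r-2}\ge|X|\left((t-1)b-O(\alpha n^{r-2})-O(n^{r-3})\right).
\]
The latter is larger when $\alpha$ is small and $n$ is large.
\end{proof}

For $T\in H[U]$, let $\mu(T)$ be the number of missing sets of the form $T-x+s$ with $x\in T$ and $s\in S$. Let $\mathcal A=\{T\in H[U]:\mu(T)=0\}$.

\begin{claim}\label{cl:adm}
If $T\in\mathcal A$ and $T'\in H[U]$ are distinct and $\mu(T')\le1$, then $|T\cap T'|\notin\{0,1,r-1\}$.
\end{claim}

\begin{proof}[\bf Proof of Claim~\ref{cl:adm}]
Claim~\ref{cl:linear} rules out $|T\cap T'|=r-1$.

Suppose that $T\cap T'=\{x\}$. Since $\mu(T')\le1$ and $|S|\ge2$, we may write $S=\{s_1,\dots,s_{t-1}\}$ so that $T'-x+s_{t-1}\in H$. Choose pairwise disjoint complete sets $e_1,\dots,e_{t-2}$ avoiding $T\cup T'$. As $T-x$ is complete,
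\[
x,\ T-x,\ s_1,\ e_1,\ s_2,\ \dots,\ e_{t-2},\ s_{t-1},\ T'-x
\]
is a copy of $C_{2t}^{(r)}$, a contradiction.

Suppose that $T\cap T'=\emptyset$. Choose $x\in T$ and $x'\in T'$ so that $T-x$ and $T'-x'$ are complete. There are $(t-1-o(1))b\ge(2-o(1))b$ pairs $(s,g)$ in which $s\in S$ and $g$ is an $(r-2)$-set avoiding $S\cup T\cup T'$. Since $x$ and $x'$ are good, fewer than $4b/3$ of these pairs make $g+s+x$ or $g+s+x'$ missing. Fix a pair for which both sets are edges, and write $S-s=\{s_1,\dots,s_{t-2}\}$. Choose pairwise disjoint complete sets $e_1,\dots,e_{t-3}$ avoiding $T\cup T'\cup g$; none are needed if $t=3$. Then
\[
x,\ T-x,\ s_1,\ e_1,\ \dots,\ e_{t-3},\ s_{t-2},\ T'-x',\ x',\ g+s
\]
is a copy of $C_{2t}^{(r)}$, again a contradiction.
\end{proof}

By Claim~\ref{cl:linear}, distinct edges of $H[U]$ have no common $(r-1)$-subset. So the missing sets counted by $\mu(T)$ are different for different $T$, and they all avoid $X$. Hence
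\[
|H-X|\le|\Psi-X|+\sum_{T\in H[U]}(1-\mu(T))\le|\Psi-X|+|\mathcal A|.
\]
By Claim~\ref{cl:adm}, $\mathcal A$ is an admissible $r$-graph on the $n-t+1$ vertices of $V\setminus S$. Claim~\ref{cl:bad} and Lemma~\ref{lem:adm} now give
\[
|H|\le|\Psi|+|\mathcal A|\le|\Psi|+P(n-t-1,r-2).
\]
Together with \eqref{eq:lower}, this proves the formula.

It also shows that equality holds at every step. Thus $X=\emptyset$, the family $\mathcal A$ is a largest admissible $r$-graph on $V\setminus S$, and every $T'\in H[U]\setminus\mathcal A$ has $\mu(T')=1$. For any such $T'$, Claim~\ref{cl:adm} would make $\mathcal A\cup\{T'\}$ admissible, which is impossible. So $H-S=\mathcal A$, and comparing sizes gives $H=\Psi\cup\mathcal A$. Lemma~\ref{lem:adm} yields the stated structure.
\end{proof}

\section{\normalsize Concluding Remarks}\label{s5}

Theorem~\ref{thm:main} determines $\ex_r(n,C_{2t}^{(r)})$ for all $r,t\ge3$ and large $n$. Because the proof uses the removal lemma, it gives no useful estimate of how large $n$ must be.

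The three alternatives in Theorem~\ref{thm:asym} serve to control the edges of bounded codegree in Claim~\ref{cl:reg}. Some such hypothesis is necessary. For $r=3$ and large complete graphs, these edges alone can give a coefficient of order $t^{4/3}$.

\begin{prop}
Let $t\ge28$, $p=\lfloor(t-1)^{1/3}\rfloor$ and $k=\lfloor t/2\rfloor$. Then, as $n\to\infty$,
\[
\ex_3(n,K_t^{[3]})\ge\left(\frac{(p-1)(p-2)k}{3p}-o(1)\right)\binom n2.
\]
\end{prop}

\begin{proof}
Take a prime $\ell\le n/(pk)$ with $\ell=(1-o(1))n/(pk)$, and disjoint $k$-sets $V_{i,z}$ for $i\in[p]$ and $z\in\mathbb F_\ell$. Call these sets \textit{groups}. A \textit{block} is a set $\bigcup_{i\in[p]}V_{i,ui+v}$ with $u,v\in\mathbb F_\ell$. Two groups with different first indices lie in exactly one common block. Let $H$ consist of the triples that meet three different groups of one block. Then $|H|=\ell^2\binom p3k^3$, which gives the claimed number of edges.

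Suppose that $H$ contains $K_t^{[3]}$. Each label lies in a unique block, and this block contains both of the corresponding branch vertices. Hence branch vertices with the same first index lie in the same group. Let $k_1\ge k_2$ be the two largest numbers of branch vertices in a group. Since $k_1\le t/2$, we have $k_2\ge t/(2p)$. The $k_1k_2$ disjoint labels joining these two groups all lie in one block, so
\[
\frac{t^2}{2p^2}\le2k_1k_2\le pk\le\frac{pt}2.
\]
This gives $t\le p^3$, a contradiction.
\end{proof}

We do not know whether the exponent $4/3$ is correct, and the following problem remains open.

\begin{pb}
For each $r\ge3$, characterize the connected graphs $F$ containing a cycle for which $\ex_r(n,F^{[r]})=(|V(F)|-1+o(1))\binom n{r-1}$. In addition, determine how $\limsup_{n\to\infty}\ex_3(n,K_t^{[3]})/\binom n2$ grows with $t$.
\end{pb}

\begin{thebibliography}{99}
\small
\bibitem{BS} J.A. Bondy, M. Simonovits, Cycles of even length in graphs, J. Combin. Theory Ser. B 16 (1974) 97--105.
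\bibitem{BGJS} D. Brada\v{c}, L. Gishboliner, O. Janzer, B. Sudakov, Asymptotics of the hypergraph bipartite Tur\'an problem, Combinatorica 43 (2023) 429--446.
\bibitem{DEF} M. Deza, P. Erd\H{o}s, P. Frankl, Intersection properties of systems of finite sets, Proc. London Math. Soc. 36 (1978) 369--384.
\bibitem{E64} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964) 183--190.
\bibitem{E77} P. Erd\H{o}s, Problems and results in combinatorial analysis, Congr. Numer. 19 (1977) 3--12.
\bibitem{EJM} B. Ergemlidze, T. Jiang, A. Methuku, New bounds for a hypergraph bipartite Tur\'an problem, J. Combin. Theory Ser. A 176 (2020) 105299.
\bibitem{FS} R.J. Faudree, R.H. Schelp, All Ramsey numbers for cycles in graphs, Discrete Math. 8 (1974) 313--329.
\bibitem{Fox} J. Fox, A new proof of the graph removal lemma, Ann. of Math. 174 (2011) 561--579.
\bibitem{Fu} Z. F\"uredi, Hypergraphs in which all disjoint pairs have distinct unions, Combinatorica 4 (1984) 161--168.
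\bibitem{FJ} Z. F\"uredi, T. Jiang, Hypergraph Tur\'an numbers of linear cycles, J. Combin. Theory Ser. A 123 (2014) 252--270.
\bibitem{FJKMV} Z. F\"uredi, T. Jiang, A. Kostochka, D. Mubayi, J. Verstra\"ete, Extremal problems for hypergraph blowups of trees, arXiv:2003.00622.
\bibitem{GS} R.L. Graham, N.J.A. Sloane, Lower bounds for constant weight codes, IEEE Trans. Inform. Theory 26 (1980) 37--43.
\bibitem{HMY} H. Huang, J. Ma, T. Yang, Extremal hypergraphs without generalized 4-cycles, arXiv:2609.37744.
\bibitem{KMV} A. Kostochka, D. Mubayi, J. Verstra\"ete, Tur\'an problems and shadows I: paths and cycles, J. Combin. Theory Ser. A 129 (2015) 57--79.
\bibitem{KST} T. K\H{o}v\'ari, V.T. S\'os, P. Tur\'an, On a problem of K. Zarankiewicz, Colloq. Math. 3 (1954) 50--57.
\bibitem{LW} S. Li, M. Wang, Directed triangles in oriented graphs without a directed cycle of length $3t$, arXiv preprint, November 2026.
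\bibitem{MV} D. Mubayi, J. Verstra\"ete, A hypergraph extension of the bipartite Tur\'an problem, J. Combin. Theory Ser. A 106 (2004) 237--253.
\bibitem{PV} O. Pikhurko, J. Verstra\"ete, The maximum size of hypergraphs without generalized 4-cycles, J. Combin. Theory Ser. A 116 (2009) 637--649.
\bibitem{Ro} V. R\"odl, On a packing and covering problem, European J. Combin. 6 (1985) 69--78.
\bibitem{Rosta} V. Rosta, On a Ramsey-type problem of J.A. Bondy and P. Erd\H{o}s, I and II, J. Combin. Theory Ser. B 15 (1973) 94--120.
\bibitem{Zh} L. Zhang, Extremal 3-uniform hypergraphs without generalized 4-cycles, arXiv:2610.34038.
\end{thebibliography}

\end{document}
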